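# Nonlinear stability of sine-Gordon multi-solitons with elliptic-function background, including zeros of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-soliton solutions of the sine-Gordon equation on the stationary soliton lattice are proved to be orbitally stable in the energy norm on the whole line. A solution that starts within distance $\delta$ of such a state stays within $C\delta$ of an exact multi-soliton for all time, up to a slow modulation of the space coordinate. The number of kinks and breathers is arbitrary, their velocities may coincide, and $C$ does not depend on their positions or phases. Solitons associated with higher-order zeros of the scattering coefficient are included. For these we also give a nonsingular determinant formula in theta functions and the shift of the background lattice. The main tool is a localization estimate that follows from the finite rank of a contour integral of Jost solutions.

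## 1. Introduction

The sine-Gordon (SG) equation

$$\phi_{tt}-\phi_{xx}+\sin\phi=0 \tag{1.1}$$

has a stationary solution made of equally spaced kinks. This soliton lattice describes fluxon arrays in long Josephson junctions and spin textures in chiral magnets. The kinks and breathers that travel through it are its elementary defects.

Takahashi [1] derived the multi-soliton solutions on this background by inverse scattering, wrote them as determinants of theta functions, and found the shift they cause in the lattice. He assumed that the zeros of the scattering coefficient $a(z)$ are simple and left higher-order zeros open. Related solutions were obtained by Pelinovsky and White [2] and by Ling and Sun [3]. Shi and Feng [4] recently gave a bilinear construction and proved regularity for distinct spectral parameters. For higher-order zeros on the vacuum, see Ref. [5].

These constructions do not tell us whether the solutions survive a perturbation. On the vacuum, orbital stability in the energy space is known for the kink [6, 7] and for two-solitons [8], and general multi-solitons have been treated in weighted spaces [9]. For the nonlinear Schrödinger and modified KdV equations on the vacuum, Koch and Tataru [10] proved uniform stability of multi-solitons with multiple eigenvalues.

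Less is known on periodic backgrounds. The SG lattice is spectrally stable [11]. Nonlinear stability of a periodic wave alone under localized perturbations was obtained recently for Klein–Gordon plane waves [12] and for the KdV equation [13]. For rapidly decaying perturbations, long-time asymptotics with solitons are known for some other models, such as the periodic Toda lattice [14]. We know of no nonlinear stability theorem for even one kink or breather on the SG lattice.

In this paper we prove such a theorem for all of them. The work has the following features (i)–(iii).

(i) Every real multi-soliton solution of Ref. [1] is stable for all time under perturbations in $H^1\times L^2$, with a bound linear in the perturbation (Theorem 2). No weight, symmetry or separation of the solitons is assumed.

(ii) Zeros of arbitrary order are covered, both by the determinant formula (Theorem 1) and by the stability theorem.

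(iii) As in Refs. [7, 8, 10], we remove the solitons, evolve the remainder, and put the solitons back. The new difficulty is that the lattice has gapless phonons, so the energy does not control the relative phase of the lattice at two distant solitons. We deal with this by a finite-rank argument (Lemma 3) and a deformation of the Jost solutions (Sec. 7.3).

The paper proceeds as follows. Sections 2 and 3 give the Lax pair, the lattice, its energy and its eigenfunctions. Section 4 introduces Darboux matrices, and Sec. 5 states two estimates for Jost solutions. Section 6 constructs the multi-solitons, and Sec. 7 proves their stability. Section 8 is a summary. Four appendices contain the technical proofs.

## 2. Lax pair

A *state* is a pair of real functions $(\phi,\dot\phi)\in H^1_{\rm loc}\times L^2_{\rm loc}$, which we denote by its first entry. The nonlinearity in (1.1) is globally Lipschitz, so every state has a unique global evolution, and this evolution is smooth for smooth data. The $H^1\times L^2$ distance between two solutions grows at most exponentially.

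Let $\sigma_j$ be the Pauli matrices, and put $J=\mathrm i\sigma_2$, $N(\phi)=\sigma_3e^{-\phi J}$ and $w=\phi_x-\dot\phi$. We use the linear system $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ with

$$U[\phi]=\tfrac14\big(wJ-\mu\sigma_3-\mu^{-1}N\big),\qquad V[\phi]=\tfrac14\big(-wJ+\mu\sigma_3-\mu^{-1}N\big). \tag{2.1}$$

This is the two-component form of the pair in Ref. [1] with $\lambda=\mathrm i\mu$, up to the sign of $\dot\phi$ in $w$. A direct calculation gives

$$U_t-V_x+[U,V]=\tfrac14(w_t+w_x-\sin\phi)J+\tfrac1{4\mu}(w-\phi_x+\phi_t)NJ. \tag{2.2}$$

Thus compatibility means that $\dot\phi=\phi_t$ and (1.1) holds. Both matrices are *real* and *twisted*, by which we mean, respectively,

$$X(\bar\mu)=\overline{X(\mu)},\qquad X(-\mu)=JX(\mu)J^{-1}. \tag{2.3}$$

We also note that

$$U+V=-\frac{N}{2\mu},\qquad U-V=\tfrac12(wJ-\mu\sigma_3). \tag{2.4}$$

## 3. Soliton lattice solution, energy, and eigenfunctions

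Fix $0<m<1$ and write $K=K(m)$, $K'=K(1-m)$. The lattice is

$$\phi_0(x)=\pi+2\operatorname{am}(x/\sqrt m\,|\,m),\qquad \phi_0'=F(\phi_0),\qquad F(\phi)=\sqrt{4/m-2-2\cos\phi}>0. \tag{3.1}$$

Following Bogomolny's rearrangement [15], we define

$$\rho_\phi=\phi_x-F(\phi),\qquad \mathcal E[\phi]=\tfrac12\int(\dot\phi^2+\rho_\phi^2)\,dx. \tag{3.2}$$

Since $FF'=\sin\phi$, smooth solutions satisfy $\frac12(\phi_t^2+\rho_\phi^2)_t=(\phi_t\rho_\phi)_x$. The flux is bounded by the density, so integration over light cones shows that $\mathcal E$ is conserved. The function $s=\phi_0^{-1}\circ\phi$ satisfies

$$s'-1=\rho_\phi/F(\phi). \tag{3.3}$$

We therefore compare two states by

$$d(\phi,\Phi)=\inf_{s\in H^1_{\rm loc}}\Big(\|s'-1\|_{L^2}+\|\phi-\Phi\circ s\|_{H^1}+\|\dot\phi-\dot\Phi\circ s\|_{L^2}\Big). \tag{3.4}$$

This is at most the $H^1\times L^2$ distance. A phase modulation of the same kind appears in Ref. [12].

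The modulation cannot be replaced by a rigid translation, even without solitons. Let $\ell=2K\sqrt m$ be the lattice period, let $v>0$ be small, and put $L=\ell/v$. Take the data of the moving lattice $\phi_0((x-vt)/\sqrt{1-v^2})$ on $|x|\le L$, and continue them continuously by stationary lattices. Then $\mathcal E=O(v)$. At time $L/2$ the lattice is displaced by $\ell/2+O(v)$ on $|x|\le L/2$, but only by $O(v)$ on $|x|\ge 3L/2$.

We take the eigenfunctions from Ref. [1], Sec. 4. Let $\Theta_j(u)=\vartheta_j(\pi u/2K)$, with nome $e^{-\pi K'/K}$, and let $Z=\Theta_4'/\Theta_4$. Put

$$\mu(z)=-\sqrt m\,\frac{\operatorname{sn}(\mathrm iz)\operatorname{cn}(\mathrm iz)}{\operatorname{dn}(\mathrm iz)},\quad 
\omega(z)=\frac{\operatorname{sn}^2(\mathrm iz)-\operatorname{sn}^2(\mathrm iz-K)}{\mathrm i\mu(z)},\quad 
k(z)=\frac{Z(2\mathrm iz+\mathrm iK')+Z(2\mathrm iz-\mathrm iK')}{4\mathrm i\sqrt m}.$$

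Then

$$g(x,t;z)=\frac{e^{\mathrm ik(z)x+\mathrm i\omega(z)t/4}}{\Theta_4(x/\sqrt m)}\begin{pmatrix}\Theta_1(x/\sqrt m-\mathrm iz)/\Theta_4(\mathrm iz)\\ \Theta_2(x/\sqrt m-\mathrm iz)/\Theta_3(\mathrm iz)\end{pmatrix} \tag{3.5}$$

solves the linear system for $\phi_0$ at $\mu=\mu(z)$. It has period $2K'$ in $z$, and $g(x,t;-\bar z)=\overline{g(x,t;z)}$. On the strip $0<\operatorname{Im}z<K/2$ one has $\operatorname{Im}k>0$. Modulo $2K'$, this strip is mapped conformally onto

$$\Omega=\{\operatorname{Re}\mu>0\}\setminus[\eta^{-1},\eta],\qquad \eta=(1+\sqrt{1-m})/\sqrt m .$$

By (2.3), $\Psi_0=(\psi_1,\psi_2)=\big(Jg(x,t;-z),\,g(x,t;z)\big)$ is a real fundamental matrix, holomorphic in $\mu\in\Omega$.

From now on we fix a real monic polynomial $p$ of degree $n\ge1$ whose zeros lie in $\Omega$. Real zeros will give kinks, and conjugate pairs will give breathers. Let $\Delta\subset\Omega$ be a union of disjoint closed discs of equal radius centered at the distinct zeros, and let $\Gamma=\partial\Delta$. On $\Delta$ we can write

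$$\Psi_0=E(x)\,e^{(\kappa x+\nu t)\sigma_3},\qquad V[\phi_0]=\nu E\sigma_3E^{-1},\qquad \operatorname{Re}\kappa\ge2\alpha>0. \tag{3.6}$$

Here $\nu=-\mathrm i\omega/4$, and $\kappa$ equals $-\mathrm ik$ modulo $\mathrm i\pi/\ell$, chosen to be real in the sense of (2.3). The matrix $E$ is real, invertible and periodic in $x$.

For any state, $16\det V=w^2+2\cos\phi-\mu^2-\mu^{-2}$. Comparison with the lattice gives

$$\det V[\phi]=-\nu^2+\tfrac1{16}\big(w^2-F(\phi)^2\big). \tag{3.7}$$

Constants $C$ depend only on $m$, $p$ and $\Delta$. The letter $q$ denotes a real monic polynomial of degree $n$. We call $q$ *close to $p$* if its coefficients lie in a fixed small closed ball around those of $p$.

## 4. Darboux matrices

Let $\mathcal A$ be the real Banach algebra of $2\times2$ matrix functions that are continuous on $\Delta$, holomorphic inside, and real in the sense of (2.3). Scalars are identified with multiples of the identity. We write $|M|$ for the supremum norm on $\Gamma$. Let $\mathcal A_j$ be the open set of $M\in\mathcal A$ whose determinant has no zero on $\Gamma$ and $j$ zeros inside, counted with multiplicity. Thus $\mathcal A_0$ is the group of invertible elements.

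Put $\epsilon=\operatorname{sgn}p(\eta)$, $\tau=(-1)^n\epsilon$ and $I_\pm=\operatorname{diag}(1,\pm1)$. Let $\mathcal D$ be the set of real matrix polynomials in $\mathcal A_n$ such that

$$D=I_\epsilon\mu^n+\text{lower terms},\qquad D(-\mu)=\tau JD(\mu)J^{-1}. \tag{4.1}$$

If $q$ is formed from the zeros of $\det D$ in $\Delta$, then

$$\det D=\tau q(\mu)q(-\mu),\qquad D(0)=|q(0)|\,I_\tau e^{\vartheta J} \tag{4.2}$$

for a real angle $\vartheta$. Let $\mathcal D_*$ be the subset on which $q$ is close to $p$. The choice of $\epsilon$ gives $\det D(\eta)>0$ on $\mathcal D_*$.

The next two lemmas are a form of the dressing method; compare Ref. [16]. The first is proved in Appendix A.

**Lemma 1.** *Every $M\in\mathcal A_n$ has unique factorizations $M=DH=H'D'$ with $D,D'\in\mathcal D$ and $H,H'\in\mathcal A_0$. The factors depend smoothly on $M$. The set $\mathcal D_*$ is compact.*

We write $[M]=D'$, so that $[HM]=[M]$ for $H\in\mathcal A_0$. Since the factors are smooth, they are uniformly Lipschitz near any compact subset of $\mathcal A_n$.

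**Lemma 2.** *(a) Let $D(x)\in\mathcal D$ be smooth, with $\det D$ independent of $x$. If $\chi$ is a smooth state and $(D_x+DU[\chi])D^{-1}$ has no pole in $\Delta$, then this matrix equals $U[\phi]$ for a smooth state $\phi$. Conversely, if $\phi$ is smooth and $D^{-1}(U[\phi]D-D_x)$ has no pole in $\Delta$, then it equals $U[\chi]$ for a smooth state $\chi$. In both cases*

$$Y=V[\phi]-DV[\chi]D^{-1}$$

*is twisted, vanishes at $\mu=\infty$, and has poles only at zeros of $\det D$. Moreover,*

$$\phi=\tau(\chi+2\vartheta)\pmod{2\pi},\qquad Y(0)=\tfrac12(\dot\phi-\tau\dot\chi)J. \tag{4.3}$$

*(b) Let $\chi$ be a smooth solution of (1.1), let $\Psi(x,t)\in\mathcal A_0$ solve its linear system, and let $T\in\mathcal A_n$ be constant. Then (a) applies to $D=[T\Psi^{-1}]$, and $\phi$ solves (1.1) with $\phi_t=\dot\phi$.*

*Proof.* (a) The matrix $(D_x+DU[\chi])D^{-1}$ is rational, real, twisted and traceless. By the twist it has no pole in $-\Delta$ either. Its singular parts at $\infty$ and $0$ are $-\mu\sigma_3/4$ and $-D(0)N(\chi)D(0)^{-1}/4\mu$. The latter equals $-N(\tau(\chi+2\vartheta))/4\mu$. The constant term is real and traceless and commutes with $J$, so it is a multiple of $J$. Hence the matrix has the form $U[\phi]$. The converse is proved in the same way.

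Put $X=D_xD^{-1}=U[\phi]-DU[\chi]D^{-1}$. By (2.4), $X+Y$ vanishes at $\infty$, and $X-Y$ is regular at $0$ with value $\frac12(w_\phi-\tau w_\chi)J$. Since $X(\infty)=0$ and $X(0)=\tau\vartheta_xJ=\frac12(\phi_x-\tau\chi_x)J$, the claims about $Y$ follow.

(b) We have $D\Psi=HT$ with $H\in\mathcal A_0$. Therefore $(D_x+DU[\chi])D^{-1}=H_xH^{-1}$ and $(D_t+DV[\chi])D^{-1}=H_tH^{-1}$ have no poles in $\Delta$. It follows that $D_tD^{-1}-Y$ has no poles at all. It vanishes at $\infty$, so it is zero. Thus $H$ solves the linear system for $\phi$, and (2.2) applies. ∎

We shall estimate $Y$ through its principal parts. For $f$ continuous on $\Gamma$, set

$$\langle f\rangle=\sum_{j=0}^{2n-1}\Big\|\oint_\Gamma\mu^jf\,d\mu\Big\|.$$

This seminorm is at most $C|f|$ and vanishes on $\mathcal A$.

Suppose that $q_1q_2f\in\mathcal A$, with $q_1,q_2$ close to $p$, and let $f^\circ$ be the sum of the principal parts of $f$ in $\Delta$. Then $q_1q_2f^\circ$ is a polynomial of degree less than $2n$. Expanding at infinity shows that its coefficients are bounded linear combinations of the $2n$ integrals above. Consequently,

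$$\|f^\circ(\mu)\|\le C\langle f\rangle\ \text{ on }\Gamma\text{ and outside }\Delta,\qquad \langle\nu f\rangle\le C\langle f\rangle. \tag{4.4}$$

Suppose in addition that $f$ is rational and twisted, vanishes at $\infty$, and has no poles outside $\pm\Delta$. Then $f(\mu)=f^\circ(\mu)+Jf^\circ(-\mu)J^{-1}$, and so

$$\|f(\mu)\|\le C\langle f\rangle\qquad\text{for }\mu\in\Gamma\cup\{0,\eta\}. \tag{4.5}$$

Equation (4.3) recovers $\dot\phi$ from $Y(0)$. The quantity $w-F(\phi)$ is recovered at the branch point $\mu=\eta$. For a real traceless matrix $X=\frac14(a_1\sigma_1-a_2J+a_3\sigma_3)$, let $\Lambda(X)=a_2-\sqrt{a_1^2+a_3^2}$. Since $\eta^2+\eta^{-2}=4/m-2$, we have

$$\Lambda\big(V[\phi](\eta)\big)=w-F(\phi),\qquad \Lambda\big((DV[\phi_0]D^{-1})(\eta)\big)=0\quad(D\in\mathcal D_*). \tag{4.6}$$

To see the second identity, note that $\{\Lambda=0\}\setminus\{0\}$ is one of the two components of the set of nonzero real nilpotent matrices. Conjugation by the connected group $GL_2^+(\mathbb R)$ preserves each component.

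On all matrices occurring in (4.6), $a_1^2+a_3^2$ is bounded away from zero. We may therefore smooth the square root near the origin without changing (4.6). After this change, $\Lambda$ has bounded first and second derivatives.

## 5. Frames of Jost solutions

We write $f=O_r(\delta)$ if $x\mapsto|f(x)|$ has $L^r(\mathbb R)$ norm at most $C\delta$.

A *frame* with coefficient $A$ and exponent $\gamma$ is a smooth map $G$ from $\mathbb R$ to $\mathcal A_n$ or $\mathcal A_0$ that solves

$$G_x=AG-\gamma G\sigma_3. \tag{5.1}$$

Here $A(x)\in\mathcal A$ is traceless, $\gamma(x)\in\mathcal A$ is scalar, and both are smooth in $x$. In particular, $\det G$ is independent of $x$. We further require:

- (F1) $G,G^{-1}=O_\infty(1)$ on $\Gamma$, and $\gamma-\kappa=O_2(1)$.
- (F2) The monic polynomial $q$ formed from the zeros of $\det G$ is close to $p$, or equals $1$.
- (F3) Neither column of $G$ vanishes at any point of $\Delta$.

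Let $\theta'=\gamma$. The Cauchy–Schwarz inequality gives

$$\operatorname{Re}\big(\theta(x)-\theta(y)\big)\ge\alpha(x-y)-C\qquad(x\ge y). \tag{5.2}$$

The columns of $\Psi=Ge^{\theta\sigma_3}$ therefore solve $\Psi_x=A\Psi$ and decay at $-\infty$ and $+\infty$, respectively.

By (F3), at $x=0$ the second column of $\Psi$ equals $-c$ times the first modulo $q$, for a polynomial $c$ prime to $q$. This $c$ is unique modulo $q$, so it can be taken real. The differential equation propagates the relation to all $x$. Hence

$$Ge^{\theta\sigma_3}=\hat H(x)\,T_{q,c},\qquad \hat H(x)\in\mathcal A_0,\qquad T_{q,c}=\begin{pmatrix}1&-c\\0&q\end{pmatrix}. \tag{5.3}$$

We put $S_G=G\sigma_3G^{-1}$. The following two estimates are proved in Appendices B and C.

**Lemma 3 (localization).** *For every frame $G$ there are points $x_1,\dots,x_{4n}$ such that*

$$\langle S_G(x)\rangle\le C\sum_j e^{-\alpha|x-x_j|}. \tag{5.4}$$

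*In particular, $S_G^\circ=O_2(1)$. If $\tilde G$ is a frame with the same exponent and $G-\tilde G=O_\infty(\delta)$, then $\langle S_G-S_{\tilde G}\rangle=O_2(\delta)$.*

**Lemma 4 (perturbation).** *Let $G$ be a frame with coefficient $A$, exponent $\gamma$, and polynomial $p+O(\delta)$ or $1$. Let $B(x)\in\mathcal A$ be traceless and $h(x)\in\mathcal A$ scalar, both smooth, with*

$$B,\ h=O_2(\delta),\qquad h-\tfrac12\operatorname{tr}(S_GB)=O_1(\delta). \tag{5.5}$$

*For small $\delta$ there is a frame $M$ with coefficient $A+B$ and exponent $\gamma+h$ such that*

$$M-G=O_\infty(\delta),\qquad S_M-S_G=O_2(\delta).$$

*Its polynomial differs from that of $G$ by $O(\delta)$.*

## 6. Reflectionless potentials with zeros of arbitrary order

Let $q=\prod_j(\mu-\mu_j)^{n_j}$ be close to $p$, for instance $q=p$. Let $c$ be a real polynomial prime to $q$. Lemma 2(b), applied to

$$D_\Phi=[T_{q,c}\Psi_0^{-1}], \tag{6.1}$$

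produces a smooth real solution $\Phi$ of (1.1), defined up to an additive multiple of $2\pi$. Let $\mathcal S_q$ be the set of all states obtained in this way at $t=0$. The matrix (6.1) depends only on $c$ modulo $q$, and time evolution replaces $c$ by $ce^{2\nu t}$. Thus $\mathcal S_q$ is invariant under the flow.

Put $\psi=c\psi_1+\psi_2$, which is explicit in theta functions by (3.5). Define the $n\times n$ determinants

$$W_\pm=\det\Big[\partial_\mu^r\Big(\mu^{n-l}\,\big(1,\ \pm(-1)^l\mathrm i\big)\,\psi\Big)\Big|_{\mu=\mu_j}\Big]. \tag{6.2}$$

The rows are labeled by $(j,r)$ with $0\le r<n_j$, and the columns by $l=1,\dots,n$.

**Theorem 1.** *The determinants $W_\pm$ never vanish, and*

$$e^{\mathrm i\epsilon\Phi}=e^{\mathrm i(-1)^n\phi_0}\,(W_+/W_-)^2. \tag{6.3}$$

*The functions $\Phi_x$ and $\Phi_t$, and each of their $x$-derivatives, are bounded. At every time there are points $x_1,\dots,x_{4n}$ such that*

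$$|\rho_\Phi|+|\Phi_t|+|\partial_x\rho_\Phi|+|\partial_x\Phi_t|\le C\sum_je^{-\alpha|x-x_j|/2}. \tag{6.4}$$

*All bounds are uniform in $t$, in $c$, and in $q$ close to $p$.*

The algebraic shape of (6.3) is familiar from Darboux transformations [17, 5]. What the stability proof needs is the uniformity of the bounds.

*Proof.* The first statement is proved in Appendix D. For the rest we may take $t=0$.

The proof of Lemma 2 expresses $U[\Phi]$ as a smooth function of $D_\Phi\in\mathcal D_*$ and of $\phi_0$ modulo $2\pi$. We have $\partial_xD_\Phi=U[\Phi]D_\Phi-D_\Phi U[\phi_0]$, and $\mathcal D_*$ is compact. This bounds each $x$-derivative of $D_\Phi$, and hence of $\Phi_x$ and $\dot\Phi$.

The matrix $M_\Phi=D_\Phi E$ is a frame with coefficient $U[\Phi]$ and exponent $\kappa$. Condition (F3) holds because the columns of $T_{q,c}$ never vanish. Write $S_\Phi=S_{M_\Phi}$. By (3.6), the matrix $Y$ of Lemma 2 is

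$$Y_\Phi=V[\Phi]-\nu S_\Phi. \tag{6.5}$$

By (4.4) and (4.5), it is bounded by $C\langle S_\Phi\rangle$ on $\Gamma\cup\{0,\eta\}$. Equations (4.3) and (4.6) then bound $|\dot\Phi|+|\rho_\Phi|$ by the right side of (5.4). Finally, a function with bounded $f$ and $f''$ satisfies $|f'(x)|\le C\sup_{|y-x|\le1}|f(y)|^{1/2}$. This gives (6.4). ∎

We now relate these solutions to Ref. [1]. By (3.3) and (6.4), $\Phi$ tends exponentially to lattices $\phi_0(x-x_\pm)$ as $x\to\pm\infty$. Since $e^{2\kappa x}\to0$ at $-\infty$ and $e^{-2\kappa x}\to0$ at $+\infty$, Lemma 1 shows that $D_\Phi$ approaches

$$D^-=[\operatorname{diag}(1,q)E^{-1}],\qquad D^+=[\operatorname{diag}(q,1)E^{-1}]$$

at the two ends. These matrices are periodic in $x$ and independent of $c$. Each column of $D_\Phi\Psi_0$ is therefore asymptotic to a single Bloch wave at both ends, so $\Phi$ is reflectionless.

In $\Omega$ these columns are nonzero multiples of the Jost solutions, and their Wronskian is $\det D_\Phi\det\Psi_0$. Thus $a(z)$ has a zero of order exactly $n_j$ at the point $z_j$ of the strip with $\mu(z_j)=\mu_j$. At a simple zero, the norming constant is $c(\mu_j)$ times a nonzero factor independent of $c$. For simple zeros, $\mathcal S_q$ is therefore the family of real solutions determined in Ref. [1], Secs. 7–9, up to translation.

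For that family, Eq. (7.19) of Ref. [1] gives the lattice shift, which in our labeling reads

$$x_+-x_-\equiv4\sqrt m\sum_jn_j\operatorname{Im}z_j\pmod{\ell}. \tag{6.6}$$

The matrices $D^\pm$ depend continuously on $q$, and by (4.3) so do $x_\pm$ modulo $\ell$. Polynomials with simple zeros are dense, so (6.6) holds for all multiplicities.

## 7. Time evolution of perturbed multi-solitons

**Theorem 2.** *Let $0<m<1$, and let $p$ be a real monic polynomial of degree $n\ge1$ with all zeros in $\Omega$. There are $\delta_0,C>0$, depending only on $m$ and $p$, with the following property. If a solution $\phi$ of (1.1) satisfies*

$$d(\phi(0),\mathcal S_p)<\delta\le\delta_0,$$

*then for every $t\in\mathbb R$ there is a real monic polynomial $q$ of degree $n$ such that*

$$|q-p|\le C\delta,\qquad d(\phi(t),\mathcal S_q)\le C\delta. \tag{7.1}$$

*If the zeros of $p$ are simple, one can take $q=p$.*

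The modulation can be dropped locally. On an interval of length $L\ge1$, the function $s(x)-x$ varies by at most $C\delta\sqrt L$. So on any such interval and at any time, $\phi(t)$ is within $C\delta L$, in $H^1\times L^2$, of a translate of an exact multi-soliton.

To prove the theorem, choose $\Phi\in\mathcal S_p$ and $s$ for which the sum in (3.4) is less than $\delta$ at $t=0$. Convolution with a fixed even mollifier changes $s$ by $O(\delta)$ in $H^1$. By Theorem 1 the sum remains $O(\delta)$, so we may assume that $s$ is smooth. By continuity of the flow in $H^1\times L^2$ at each fixed time, we may also assume that $\phi$ is smooth.

We use the following observation twice. Let $\Phi$ be an element of $\mathcal S_p$, or the lattice itself with $M_\Phi=E$. Suppose that the sum in (3.4) is $O(\delta)$ for smooth $\phi$ and $s$. Then $G=M_\Phi\circ s$ is a frame with coefficient $s'U[\Phi]\circ s$ and exponent $s'\kappa$. Put

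$$B=U[\phi]-s'U[\Phi]\circ s=O_2(\delta),\qquad h=\tfrac12\operatorname{tr}\big((S_G-S_G^\circ)B\big).$$

Condition (5.5) holds because $S_G^\circ=O_2(1)$. Lemma 4 gives a frame $M$ with coefficient $U[\phi]$ such that

$$M-M_\Phi\circ s=O_\infty(\delta),\qquad S_M-S_\Phi\circ s=O_2(\delta). \tag{7.2}$$

### 7.1 Removing the solitons

Apply (7.2) at $t=0$, and let $\gamma$ be the exponent of $M$. Factor $M=DH$ by Lemma 1. Then

$$D=D_\Phi\circ s+O_\infty(\delta),\qquad H=E\circ s+O_\infty(\delta).$$

The matrix $D^{-1}(U[\phi]D-D_x)=(H_x+\gamma H\sigma_3)H^{-1}$ has no pole in $\Delta$. By Lemma 2 it equals $U[\chi]$ for a smooth state $\chi$. We claim that

$$\mathcal E[\chi]\le C\delta^2. \tag{7.3}$$

Put

$$P=D^{-1}YD=D^{-1}V[\phi]D-V[\chi],\qquad P_\Phi=D_\Phi^{-1}Y_\Phi D_\Phi,\qquad Q=V[\chi]-\nu S_H\in\mathcal A.$$

By (6.5) and (7.2), $V[\phi]-\nu S_M=Y_\Phi\circ s+O_2(\delta)$. Lemma 3, applied to $M_\Phi\circ s$, gives $Y_\Phi\circ s=O_2(1)$. Hence on $\Gamma$,

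$$P+Q=D^{-1}(V[\phi]-\nu S_M)D=P_\Phi\circ s+O_2(\delta). \tag{7.4}$$

Since $\langle Q\rangle=0$, estimate (4.5) shows that $P-P_\Phi\circ s=O_2(\delta)$ on $\Gamma$ and at $\mu=0$. At $\mu=0$ this difference is $\frac12(\tau\dot\phi-\dot\chi-\tau\dot\Phi\circ s)J$, so $\dot\chi=O_2(\delta)$. On $\Gamma$, equation (7.4) gives $Q=O_2(\delta)$.

Now take the determinant and the $J$-component of $V[\chi]=\nu S_H+Q$. Using (3.7) and (3.6), we get

$$|w_\chi^2-F(\chi)^2|\le C(|Q|+|Q|^2),\qquad |w_\chi-F(\phi_0\circ s)|\le C(\delta+|Q|).$$

Where $|Q|$ is below a small constant, the second inequality gives $w_\chi>0$, and the first then gives $|w_\chi-F(\chi)|\le C|Q|$. Elsewhere, the second inequality gives $|w_\chi-F(\chi)|\le C(1+|Q|)\le C'|Q|$. Therefore $\rho_\chi=w_\chi-F(\chi)+\dot\chi=O_2(\delta)$, which proves (7.3).

### 7.2 Evolving the remainder

Let $\chi(t)$ solve (1.1) with these data. Let $\Psi(x,t)$ solve its linear system with $\Psi(\cdot,0)=He^{\theta\sigma_3}$, where $\theta'=\gamma$.

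By (5.3) for $M$, we have $D=[T\Psi^{-1}]$ at $t=0$, where $T=T_{q,c}$ and $q=p+O(\delta)$. Define $D(x,t)\in\mathcal D_*$ by the same formula. By Lemma 2(b) and uniqueness for (1.1), this matrix transforms $\chi(t)$ into $\phi(t)$ at all times.

Now fix $t$. From here on, $s,H,\gamma,\theta,M,q,c$ denote new objects associated with this time.

Put $s=\phi_0^{-1}\circ\chi(t)$. By (7.3), conservation of $\mathcal E$ and (3.3), both $s'-1$ and $\dot\chi$ are $O_2(\delta)$. Applying (7.2) to the lattice, we obtain a frame $H$ with coefficient $U[\chi(t)]$ and exponent $\gamma$ such that

$$H=E\circ s+O_\infty(\delta),\qquad S_H=S_E\circ s+O_2(\delta),\qquad \gamma-\kappa=O_2(\delta). \tag{7.5}$$

By (2.4), $(\partial_x+\partial_t)\Psi=-N\Psi/2\mu$, and this coefficient is bounded. So at time $t$ the first column of $\Psi$ still decays at $-\infty$, and the second still decays at $+\infty$. By (5.2), $\Psi(\cdot,t)$ equals $He^{\theta\sigma_3}$ times a constant diagonal element of $\mathcal A_0$.

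The columns of $D\Psi\in\mathcal A_0T$ never vanish. It follows that

$$G=DH$$

is a frame with coefficient $U[\phi(t)]$, exponent $\gamma$ and polynomial $p+O(\delta)$.

### 7.3 Finding the exact multi-soliton

The frame of an exact multi-soliton, composed with $s$, has exponent $\kappa s'$. The difference $h=\kappa s'-\gamma$ is $O_2(\delta)$, but its integral between two distant solitons need not be small. We remove this difference by deforming the coefficient. Put

$$B=h\,(S_G-S_G^\circ).$$

Since $S_G^2=I$, Lemma 3 gives

$$h-\tfrac12\operatorname{tr}(S_GB)=\tfrac12h\operatorname{tr}(S_GS_G^\circ)=O_1(\delta).$$

Lemma 4 therefore yields a frame $M$ with exponent exactly $\kappa s'$ and

$$M-G=O_\infty(\delta),\qquad S_M-S_G=O_2(\delta). \tag{7.6}$$

The coefficient of $M$ need not have the form (2.1), but (5.3) still applies. It gives $Me^{\kappa s\sigma_3}\in\mathcal A_0T_{q,c}$, where $q=p+O(\delta)$ and $c$ is independent of $x$.

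Let $\Xi\in\mathcal S_q$ be the exact state with data $(q,c)$. By (6.1), (7.5), (7.6) and Lemma 1,

$$D_\Xi\circ s=[M(E\circ s)^{-1}]=[D+O_\infty(\delta)]=D+O_\infty(\delta). \tag{7.7}$$

Suppose that the zeros $\mu_j$ of $p$ are simple. We show that the estimate in (7.7) also holds for some $\Xi\in\mathcal S_p$. The zeros of $q$ are $\mu_j'=\mu_j+O(\delta)$. Write

$$c(\mu_j')=\beta_je^{-2\kappa(\mu_j')y_j},\qquad |\beta_j|=1,\quad y_j\in\mathbb R.$$

The kernel of $D_\Xi(y,\mu_j')$ is spanned by

$$E(y,\mu)\begin{pmatrix}\beta_je^{2\kappa(\mu)(y-y_j)}\\1\end{pmatrix}\qquad\text{at }\mu=\mu_j'.$$

As a point of $\mathbb{CP}^1$, this line has a $\mu$-derivative bounded by $C(1+|y-y_j|e^{-4\alpha|y-y_j|})\le C'$.

Replace $(q,c)$ by $(p,\tilde c)$, where $\tilde c$ is the real interpolation polynomial with $\tilde c(\mu_j)=\beta_je^{-2\kappa(\mu_j)y_j}$. All zeros and all kernels then move by $O(\delta)$, uniformly in $y$. By the last paragraph of Appendix A, so does $D_\Xi$. This proves the assertion.

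### 7.4 Estimating the distance

We use only the estimate $D_\Xi\circ s=D+O_\infty(\delta)$ about $\Xi$. By (4.3), after adding a multiple of $2\pi$ to $\Xi$,

$$\phi-\Xi\circ s=O_\infty(\delta). \tag{7.8}$$

The frames $M$ and $M_\Xi\circ s$ have the same exponent and differ by $O_\infty(\delta)$. The second part of Lemma 3, together with (7.6), gives

$$\langle S_G-S_\Xi\circ s\rangle=O_2(\delta).$$

Next, $V[\chi]-V[\phi_0]\circ s$ is independent of $\mu$ and is $O_2(\delta)$. With (3.6) and (7.5), this gives $Y=V[\phi]-\nu S_G+O_2(\delta)$ on $\Gamma$. Comparing with (6.5) and using (4.4) and (4.5), we obtain

$$Y-Y_\Xi\circ s=O_2(\delta)\qquad\text{at }\mu=0\text{ and }\mu=\eta. \tag{7.9}$$

At $\mu=0$ this says that $\dot\phi-\dot\Xi\circ s=O_2(\delta)$.

At $\mu=\eta$, put

$$X=D(V[\phi_0]\circ s)D^{-1},\qquad X_1=(D_\Xi V[\phi_0]D_\Xi^{-1})\circ s,\qquad Y_1=Y_\Xi\circ s.$$

By (4.6), $\Lambda(X)=\Lambda(X_1)=0$. By (4.6) and (7.9),

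$$\big(w_\phi-F(\phi)\big)-\big(w_\Xi-F(\Xi)\big)\circ s=\big[\Lambda(X+Y_1)-\Lambda(X)\big]-\big[\Lambda(X_1+Y_1)-\Lambda(X_1)\big]+O_2(\delta).$$

The difference of the two brackets is at most $C\|X-X_1\|\,\|Y_1\|$. This is $O_2(\delta)$, because $X-X_1=O_\infty(\delta)$ and $Y_1=O_2(1)$. Hence

$$\rho_\phi-\rho_\Xi\circ s=O_2(\delta),\qquad \dot\phi-\dot\Xi\circ s=O_2(\delta). \tag{7.10}$$

It remains to absorb the bounded error (7.8) into the modulation. Since $|s(x)-s(x')|\ge\frac12|x-x'|-C$, the right side of (6.4), composed with $s$, is $O_2(1)$. Put

$$\xi=\phi_0^{-1}\circ\phi-\phi_0^{-1}\circ\Xi\circ s,\qquad \tilde s=s+\xi.$$

By (7.8), $\xi=O_\infty(\delta)$. By (3.3), (7.8) and (7.10),

$$\xi'=1+\frac{\rho_\phi}{F(\phi)}-s'\Big(1+\frac{\rho_\Xi}{F(\Xi)}\Big)\circ s=O_2(\delta).$$

So $\tilde s'-1=O_2(\delta)$. Integrating (3.3) and using (6.4), we find

$$\phi_0^{-1}\circ\Xi\circ\tilde s-\phi_0^{-1}\circ\phi=\int_s^{s+\xi}\frac{\rho_\Xi}{F(\Xi)}\,dy=O_2(\delta).$$

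Thus $\Xi\circ\tilde s-\phi=O_2(\delta)$. The derivative bounds in (6.4) show that (7.10) remains true with $\tilde s$ in place of $s$. Finally,

$$(\Xi\circ\tilde s-\phi)_x=(\tilde s'-1)\,\Xi_x\circ\tilde s+F(\Xi\circ\tilde s)-F(\phi)+\rho_\Xi\circ\tilde s-\rho_\phi=O_2(\delta).$$

Therefore $d(\phi(t),\Xi)\le C\delta$. No constant depended on $t$ or on $\Phi\in\mathcal S_p$, and Theorem 2 is proved. ∎

## 8. Summary and discussion

We have extended the multi-soliton formula and the lattice shift of Ref. [1] to zeros of arbitrary order, in Eqs. (6.3) and (6.6). We have also shown that all these solutions are orbitally stable in the energy norm, with the uniform bound (7.1). Every estimate was made on a contour around the discrete eigenvalues. For this reason multiple zeros, collisions and equal velocities needed no separate treatment.

The theorem has definite limits. It concerns orbital stability and says nothing about the decay of radiation. For multiple zeros, the comparison polynomial $q$ may depend on time and its zeros may be split; we do not claim that $q=p$ is possible in that case. For $m>1$ the background itself is spectrally unstable [11], so no analogue is expected. Asymptotic stability under weighted perturbations, and the extension to backgrounds of higher genus, remain open.

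## Appendix A. Factorization

We prove Lemma 1. Transposition preserves $\mathcal D$, so it suffices to treat $M=DH$. Multiplying by $I_\epsilon$, we may assume that $\epsilon=1$.

We first allow complex coefficients and replace the symmetry in (4.1) by $D(-\bar\mu)=(-1)^nJ\overline{D(\mu)}J^{-1}$. For a Hermitian projection $\Pi$ of rank one, $J\bar\Pi J^{-1}=I-\Pi$. Therefore

$$b(\mu)=(\mu-a)\Pi+(\mu+\bar a)(I-\Pi) \tag{A.1}$$

has this symmetry with $n=1$.

If $\det M(a)=0$, choose $\Pi$ with $\Pi M(a)=0$. Then $b^{-1}M$ is holomorphic, and its determinant has one zero fewer. After $n$ steps we obtain $M=DH$.

If also $M=\tilde D\tilde H$, then $D^{-1}\tilde D=H\tilde H^{-1}$ has no pole in $\Delta$. By symmetry it has none in $-\Delta$. It equals $I$ at infinity, so $\tilde D=D$. Applying this uniqueness to $\overline{D(\bar\mu)}$ shows that $D$ is real. Uniqueness also shows that each $D\in\mathcal D$ is a product of factors (A.1), with the zeros taken in any order. Hence $\mathcal D_*$ is bounded, and since it is closed it is compact.

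The set $\mathcal D$ is open in a real affine space of dimension $2n$. The derivative of $(D,H)\mapsto DH$ is $(D_1,H_1)\mapsto D_1H+DH_1$. It is injective, by the same Liouville argument applied to $D^{-1}D_1$. The subspace $D\mathcal A$ has codimension $2n$, because after complexification each factor (A.1) imposes two linear conditions. The derivative is therefore bijective, and the inverse function theorem gives smoothness.

Finally, suppose that the zeros $\mu_j$ are simple, and write $D=I_\epsilon b_n\cdots b_1$. Then $\Pi_j$ projects onto $b_{j-1}(\mu_j)\cdots b_1(\mu_j)\ker D(\mu_j)$, and the matrices in this product are invertible. So $D$ is a smooth function of the zeros and of the kernels $\ker D(\mu_j)\in\mathbb{CP}^1$. By compactness, it is uniformly Lipschitz in them as long as the zeros stay separated.

## Appendix B. Localization

We prove Lemma 3. Let $\Psi=Ge^{\theta\sigma_3}$, and for $0\le j<2n$ put

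$$\mathcal K_j(x,y)=\oint_\Gamma\mu^j\,\Psi(x)\sigma_3\Psi(y)^{-1}d\mu .$$

Then $\langle S_G(y)\rangle=\sum_j\|\mathcal K_j(y,y)\|$.

The transfer matrix $\Psi(x)\Psi(y)^{-1}$ is holomorphic in $\Delta$, so we may replace $\sigma_3$ by $\sigma_3\pm I$ in the integral. This gives two representations,

$$\mathcal K_j(x,y)=\oint_\Gamma\mu^je^{\pm(\theta(x)-\theta(y))}\,G(x)(\sigma_3\pm I)G(y)^{-1}d\mu. \tag{B.1}$$

Use the upper sign for $x\le y$ and the lower sign for $x\ge y$. By (F1) and (5.2),

$$\|\mathcal K_j(x,y)\|\le Ce^{-\alpha|x-y|}. \tag{B.2}$$

On the other hand, $q\Psi(y)^{-1}$ is holomorphic. Let $\mu_i$ be the zeros of $q$, with orders $n_i$. By the residue theorem, each entry of $\mathcal K_j(\cdot,y)$ is a linear combination of the functions $\partial_\mu^r\Psi_{ab}(\cdot,\mu_i)$ with $r<n_i$. As $j$ and $y$ vary, these entries therefore span a space $\mathcal W$ of bounded functions with dimension $d\le4n$.

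We now use the argument of Auerbach's lemma. Take a basis $f_1,\dots,f_d$ of $\mathcal W$. Choose points $x_1,\dots,x_d$ at which $|\det f_a(x_b)|$ exceeds half its supremum. Cramer's rule gives

$$|f(x)|\le2\sum_b|f(x_b)|\qquad\text{for all }f\in\mathcal W,\ x\in\mathbb R.$$

Apply this to the entries of $\mathcal K_j(\cdot,y)$ at $x=y$, and use (B.2). The result is (5.4).

For two frames with the same exponent, (B.1) gives $\|\mathcal K_j-\tilde{\mathcal K}_j\|\le C\delta e^{-\alpha|x-y|}$. The entries of these differences span a space of dimension at most $8n$. The same argument bounds $\langle S_G-S_{\tilde G}\rangle(y)$ by $C\delta\sum_{b\le8n}e^{-\alpha|y-x_b|}$ for suitable points $x_b$. This is $O_2(\delta)$.

## Appendix C. Perturbation of frames

We prove Lemma 4 by asymptotic integration of Levinson and Hartman–Wintner type [18]. Let $\theta'=\gamma+h$, so that (5.2) holds. On $\Gamma$, put $R=G^{-1}BG-h\sigma_3$. By (5.5),

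$$R=O_2(\delta),\qquad R_{11}=-R_{22}=O_1(\delta).$$

We seek the first column of $M$ in the form $Gu$. For $0<L\le\infty$, let $R^L=R\,\mathbf 1_{x>-L}$ and consider

$$u_1(x)=1+\int_{-\infty}^x(R^Lu)_1\,dy,\qquad u_2(x)=\int_{-\infty}^xe^{-2(\theta(x)-\theta(y))}(R^Lu)_2\,dy. \tag{C.1}$$

We use the norm $\|u\|_{L^\infty}+\|u_2\|_{L^2}$ on functions with values in $C(\Gamma)$. By the Hölder and Young inequalities, the integral operator has norm at most $C(\|R\|_{L^2}+\|R_{11}\|_{L^1})\le C\delta$. The same estimate shows that it converges in norm as $L\to\infty$. Thus (C.1) has a solution $u^L=e_1+O(\delta)$ in this norm, and $u^L\to u^\infty$ uniformly.

For finite $L$ and $x\ge-L$, the vector $f=Gu^L$ solves

$$f_x=(A+B-\gamma-h)f,\qquad f(-L)=G(-L)e_1.$$

The coefficient and the initial value are real and holomorphic in $\Delta$, so $f$ extends to $\Delta$ with the same properties. By the maximum principle, so does the limit $Gu^\infty$. This limit is the first column of $M$. The second column is constructed from $+\infty$ in the same way.

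On $\Gamma$ we now have $G^{-1}M=I+O_\infty(\delta)$, with off-diagonal entries $O_2(\delta)$. This proves (F1) and the two estimates of the lemma.

By Rouché's theorem, $\det M$ and $\det G$ have equally many zeros. The $j$th power sums of these zeros differ by

$$-\frac{j}{2\pi\mathrm i}\oint_\Gamma\mu^{j-1}\log\det(G^{-1}M)\,d\mu=O(\delta).$$

Hence the two polynomials differ by $O(\delta)$, which gives (F2).

It remains to check (F3), which is trivial if $q=1$. Otherwise, write $G=(g_1,g_2)$, and let $\theta_G$, $q$ and $c$ be its data in (5.3). The matrix

$$\big(g_1,\ (ce^{2\theta_G}g_1+g_2)/q\big)$$

is holomorphic. For $x\le0$ it is bounded on $\Gamma$, and hence on $\Delta$. Its determinant $\det G/q$ is independent of $x$ and never zero. So $\|g_1\|$ is bounded below on $\Delta$ for $x\le0$.

Since $u^L=e_1$ for $x\le-L$, we have $Me_1-g_1\to0$ uniformly on $\Delta$ as $x\to-\infty$. Thus $Me_1$ is nonzero for very negative $x$. It solves a linear equation, so it is nonzero for all $x$. The second column is treated in the same way at $+\infty$, using the inverse of $c$ modulo $q$.

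## Appendix D. Calculation of the determinant

Write $I_\epsilon D_\Phi=\sum_{l=0}^nD_l\mu^{n-l}$ with $D_0=I$. By (4.1), $D_l$ commutes with $J$ for even $l$ and anticommutes with $J$ for odd $l$. Such real matrices correspond bijectively to complex numbers $d_l$ through

$$(1,\mathrm i)D_l=d_l\,\big(1,(-1)^l\mathrm i\big).$$

By (6.1), $D_\Phi\psi$ is divisible by $q$. Hence

$$\sum_{l=0}^nd_l\,\mu^{n-l}\big(1,(-1)^l\mathrm i\big)\psi\equiv0\pmod q,\qquad d_0=1. \tag{D.1}$$

This is a linear system for $d_1,\dots,d_n$ with determinant $W_+$.

A solution of the homogeneous system gives a real matrix polynomial $\tilde D$ of degree less than $n$, with the same parity as $I_\epsilon D_\Phi$, such that $q$ divides $(1,\mathrm i)\tilde D\psi$. By reality, $q$ divides $\tilde D\psi$. Then $\tilde D\Psi_0T_{q,c}^{-1}\in\mathcal A$, while $D_\Phi\Psi_0T_{q,c}^{-1}\in\mathcal A_0$. So $\tilde DD_\Phi^{-1}$ has no pole in $\Delta$, and by parity none in $-\Delta$. It vanishes at infinity, so $\tilde D=0$. This proves that $W_+\ne0$.

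Multiplication by $\mu$, acting on functions modulo $q$, has determinant $\prod_j\mu_j^{n_j}=(-1)^nq(0)$. Cramer's rule applied to (D.1) therefore gives $d_n=q(0)W_-/W_+$. By (4.2), we also have $d_n=|q(0)|e^{-\mathrm i(-1)^n\vartheta}$. Thus $W_-\neq0$ and $(W_+/W_-)^2=e^{2\mathrm i(-1)^n\vartheta}$. Together with (4.3), this is (6.3).

## References

[1] D. A. Takahashi, Multi-soliton solutions of the sine-Gordon equation with elliptic-function background, arXiv:2301.08705.

[2] D. E. Pelinovsky and R. E. White, Localized structures on librational and rotational travelling waves in the sine-Gordon equation, Proc. R. Soc. A **476**, 20200490 (2020).

[3] L. Ling and X. Sun, On the elliptic-localized solutions of the sine-Gordon equation, Physica D **444**, 133597 (2023).

[4] C. Shi and B.-F. Feng, Soliton solutions on elliptic backgrounds via reductions of the KP–Toda hierarchy, arXiv:2612.02722.

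[5] J. Cen, F. Correa and A. Fring, Degenerate multi-solitons in the sine-Gordon equation, arXiv:1705.04749.

[6] D. B. Henry, J. F. Perez and W. F. Wreszinski, Stability theory for solitary-wave solutions of scalar field equations, Commun. Math. Phys. **85**, 351 (1982).

[7] A. Hoffman and C. E. Wayne, Orbital stability of localized structures via Bäcklund transformations, Differential Integral Equations **26**, 303 (2013).

[8] C. Muñoz and J. M. Palacios, Nonlinear stability of 2-solitons of the sine-Gordon equation in the energy space, arXiv:1801.09933.

[9] G. Chen, J. Liu and B. Lu, Long-time asymptotics and stability for the sine-Gordon equation, arXiv:2009.04260.

[10] H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.

[11] C. K. R. T. Jones, R. Marangell, P. D. Miller and R. G. Plaza, On the stability analysis of periodic sine-Gordon traveling waves, Physica D **251**, 63 (2013).

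[12] E. Bukieda, L. Garénaux and B. de Rijk, Orbital stability of plane waves in the Klein–Gordon equation against localized perturbations, arXiv:2506.06029.

[13] E. Bukieda and B. de Rijk, Nonlinear stability of periodic waves in the Korteweg–de Vries equation under localized perturbations, arXiv:2607.08401.

[14] H. Krüger and G. Teschl, Stability of the periodic Toda lattice in the soliton region, Int. Math. Res. Not. **2009**, 3996 (2009).

[15] E. B. Bogomolny, The stability of classical solutions, Sov. J. Nucl. Phys. **24**, 449 (1976).

[16] C.-L. Terng and K. Uhlenbeck, Bäcklund transformations and loop group actions, Comm. Pure Appl. Math. **53**, 1 (2000).

[17] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[18] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Oxford University Press, 1989).
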